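\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\dimt}{\dim_t}
\newcommand{\dimh}{\dim_{haus}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Pattern Rigidity without Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a hyperbolic Poincar\'e duality group of dimension $n\geq 3$, and let $\LL$ be the pattern of translates of the limit set of an infinite quasiconvex subgroup of infinite index. Under a dimension restriction on $\partial G$, Mj proved that $G$ has finite index in the full pattern-preserving group if the subgroup has codimension one and is filling. We weaken both of these hypotheses on the subgroup. Let $\Lambda$ be the set of boundary points that are not enclosed by arbitrarily small members of $\LL$, so that filling means $\Lambda=\emptyset$. Assume either Mj's restriction or that $\partial G$ is a manifold.\\
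a) If $\Lambda$ has topological dimension at most $n-3$, then $G$ has finite index in the group of pattern-preserving homeomorphisms.\\
b) The same holds in every codimension greater than one, provided the linking graph of $\LL$ is connected.\\
c) If $\Lambda$ has Hausdorff dimension less than $n-1$, then $G$ has finite index in the group of pattern-preserving quasi-isometries.\\
d) For an arbitrary pattern, the conclusion of (c) can fail only if some nonconstant function of critical Sobolev type on the once-punctured boundary is constant on every member that misses the puncture.
\end{abstract}

\maketitle

\tableofcontents

\section{Preliminaries}

\subsection{Statement of Results}
Throughout, $G$ is a hyperbolic Poincar\'e duality (PD) group of dimension $n\geq 3$, and $Z=\partial G$. An infinite quasiconvex subgroup $H$ of infinite index determines a {\it pattern} $\LL$, the set of translates of its limit set. Let $PP$ be the group of homeomorphisms of $Z$ that permute $\LL$, and let $PPQI\subset PP$ consist of those that are boundary values of quasi-isometries. The pattern rigidity problem of Mosher-Sageev-Whyte \cite{msw}, in the form studied by Mj \cite{mj}, asks whether $G$ has finite index in $PPQI$. {\it Topological} pattern rigidity is the same statement for $PP$.

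For real hyperbolic lattices the problem was solved by Schwartz \cite{schwartz} when $H$ is cyclic, by Biswas-Mj \cite{biswas-mj} for certain duality subgroups, and by Biswas \cite{biswas} in general. Mj \cite{mj} went beyond lattices in two steps. Call a group of homeomorphisms of $Z$ {\it uniform} if its elements are boundary values of quasi-isometries with common constants.

\smallskip
\noindent (I) If $\dimh Z<\dimt Z+2$ for some visual metric, then $G$ has finite index in every uniform subgroup of $PP$ that contains it.\\
(II) If $H$ has codimension one and is {\it filling}, meaning that any two points of $Z$ are separated by a member of $\LL$, then $PP$ is uniform.
\smallskip

For surface groups the resulting theorem goes back to Casson-Bleiler \cite{cb} and Kapovich-Kleiner \cite{kk}. The Hilbert-Smith conjecture has since been proved, by Pardon \cite{pardon} in dimension three and in a preprint of OpenAI \cite{hs} in all dimensions. Hence step (I) is now available under the hypothesis
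\[
\text{(HS)}\qquad Z \text{ is a manifold, or }\dimh Z<\dimt Z+2\text{ for some visual metric};
\]
see Theorem \ref{finite}. For $n=3$, the preprint \cite{cannon} on Cannon's conjecture reduces the problem for $PPQI$ to Biswas' theorem. In a related direction, Lazarovich-Krishna-Mj \cite{lkm} bound the average distortion of commensurators.

This paper strengthens step (II). The {\it residual set} $\Lambda\subset Z$ consists of the points that are not enclosed by arbitrarily small members of $\LL$ (Definition \ref{residual}). It is empty exactly when $H$ is filling. The {\it linking graph} has vertex set $\LL$, and two members are adjacent if they cannot be pulled apart by homeomorphisms of $Z$ (Definition \ref{linked}). Members that intersect are adjacent, and so are disjoint spheres in $Z=S^{n-1}$ with nonzero linking number.

\smallskip
{\bf Theorem \ref{toprig} (Topological Pattern Rigidity):} {\it Suppose that either\\
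a) $\dimt\Lambda\leq n-3$, or\\
b) the members of $\LL$ have dimension at most $n-3$ and the linking graph is connected.\\
Then $PP$ is uniform. If {\rm (HS)} holds, $G$ has finite index in $PP$.}

\smallskip
The bound in (a) cannot be raised to $n-2$: an embedded totally geodesic surface in a hyperbolic $3$-manifold can have $PP$ uncountable (Section \ref{examples}). For quasi-isometries we can nevertheless treat patterns of this kind, in which no two members need meet.

\smallskip
{\bf Theorem \ref{qirig}:} {\it If $\dimh\Lambda<n-1$ for some visual metric, then $PPQI$ is uniform. If {\rm (HS)} holds, $G$ has finite index in $PPQI$.}

\smallskip
The third result needs no hypothesis on the pattern.

\smallskip
{\bf Theorem \ref{dichotomy} and Corollary \ref{dense}:} {\it Either $PPQI$ is uniform, or there are a point $\eta\in Z$ and a nonconstant continuous function of locally finite energy on $Z\setminus\{\eta\}$ that is constant on every member of $\LL$ missing $\eta$ and takes equal values on linked ones. In particular, $PPQI$ is uniform if the members have dimension at most $n-3$ and one component of the linking graph has dense union.}

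\smallskip
All the uniformity statements are independent of \cite{hs}, which is used only to pass to finite index. We do not prove pattern rigidity for all patterns; Section \ref{open} states what remains.

For a closed negatively curved $n$-manifold $M$ and a closed immersed totally geodesic submanifold $N$, the results read as follows (Corollaries \ref{geodesic} and \ref{hypersurface}). If $\dim N\geq n/2$ and the preimage of $N$ in $\widetilde M$ is connected, then topological pattern rigidity holds. If $N$ is a hypersurface, the curvature is at most $-1$, and the pieces of $M\setminus N$ have critical exponent less than $n-1$, then pattern rigidity holds. The filling hypothesis in (II) requires $N$ to be a hypersurface with simply connected pieces.

The proofs use the following ideas from elsewhere.\\
1) A bijection of patterns that coarsely preserves distances between members comes from a quasi-isometry. This is due to Schwartz \cite{schwartz} and Mj \cite{mj-rel}.\\
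2) Theorem \ref{qirig} is a length-area argument with weights on complementary domains. It is a higher dimensional form of Schramm's transboundary extremal length \cite{schramm}, a variant of which was used for planar carpets by Bonk-Merenkov \cite{bm}. Round carpets in all dimensions were treated by Bonk-Kleiner-Merenkov \cite{bkm}.\\
3) We pass from Hausdorff dimension to covering numbers by Furstenberg's microset argument \cite{furstenberg}.\\
4) Theorem \ref{dichotomy} uses the Courant-Lebesgue argument and the Rad\'o-Reichelderfer idea of dominating oscillations by a measure (see \cite{maly}).

\medskip
\noindent{\bf Notation:} $\dimt$ and $\dimh$ denote topological and Hausdorff dimension, $|A|$ is the diameter of $A$, and $m=n-1$. Balls are open. The symbol $\asymp$ means equality up to a bounded factor.

\subsection{Boundaries of PD Groups}
Let $G$ act geometrically on a proper geodesic space $X$ with base point $o$. Let $d(a,b)\asymp e^{-\varepsilon(a|b)_o}$ be a visual metric on $Z$, scaled so that $|Z|=1$. We use four standard facts.

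\smallskip
\noindent{\bf (B1)} $(Z,d)$ is Ahlfors $q$-regular, where $q=\dimh Z$ \cite{coornaert}. The boundary value $f$ of a quasi-isometry is quasisymmetric. Hence there is $c_f>0$ such that $fB(z,r/2)$ contains the ball of radius $c_f|fB(z,r)|$ about $fz$, for all $z$ and $r$.

\smallskip
\noindent{\bf (B2)} For $z\in Z$ and $0<r\leq1$ there is $g\in G$ such that, with uniform constants,
\[
d(ga,gb)\asymp\frac{r\,d(a,b)}{(r+d(a,z))(r+d(b,z))}\qquad(a,b\in Z).
\]
Indeed, take $g^{-1}o$ near the point at distance $\varepsilon^{-1}\log(1/r)$ on the ray $[o,z)$. We say that $g$ {\it expands} $B(z,r)$.

Suppose $g_i$ expands $B(z_i,r_i)$ and $r_i\to0$. Choose $y_i$ with $d(y_i,z_i)\geq1/2$, and pass to a subsequence with $g_iy_i\to\eta$. By the formula, the sets $g_iB(z_i,r_i)$ eventually stay in a compact subset of $Z\setminus\{\eta\}$. Moreover every compact $K\subset Z\setminus\{\eta\}$ satisfies $g_i^{-1}K\subset B(z_i,C_Kr_i)$ for large $i$. We call $\eta$ the {\it pole}.

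\smallskip
\noindent{\bf (B3)} $Z$ is a connected cohomology $m$-manifold with the \v Cech cohomology of $S^m$, and $\dimt Z=m$ \cite{bestvina-mess,bestvina}. In particular $Z$ has no local cut points, and $H^m_c(U)\to H^m(Z)=\Z$ is onto for every nonempty open set $U$ (see \cite[V.16]{bredon}).

\smallskip
\noindent{\bf (B4)} $Z$ is linearly connected \cite{bk} and annularly linearly connected \cite{mackay}. Thus there is $\lambda\geq2$ with the following properties. Two points at distance at most $r$ from $z$ are joined by an arc in $B(z,\lambda r)$. Two points at distance exactly $r$ from $z$ are joined by an arc in $\{r/\lambda<d(\cdot,z)<\lambda r\}$. Consequently, two points at distance at least $r$ from $z$ are joined by an arc in $\{d(\cdot,z)>r/\lambda\}$. So if $A$ is closed and $z\in A$, all but at most one of the components of $Z\setminus A$ lie in $B(z,\lambda|A|)$.

\smallskip
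A closed set $\Sigma$ {\it separates $U_1$ from $U_2$} if $Z\setminus\Sigma$ is a disjoint union of open sets $V_1\supset U_1$ and $V_2\supset U_2$.

\begin{lemma}\label{content}
Let $U_1,U_2\subset Z$ be disjoint nonempty open sets. There is $c>0$ such that every countable cover $\{E_j\}$ of a closed set $\Sigma$ separating $U_1$ from $U_2$ satisfies $\sum_j|E_j|^{m-1}\geq c$. Moreover $\dimt\Sigma\geq n-2$.
\end{lemma}

\begin{proof}
Put $Y=Z\setminus(U_1\cup U_2)$. Choose $\beta_i\in H^m_c(U_i)$ mapping to the same generator of $H^m(Z)$. Then $(\beta_1,-\beta_2)$ is the coboundary of a class $\alpha\in H^{m-1}(Y)$. A $K(\Z,m-1)$ is obtained from $S^{m-1}$ by attaching cells of dimension greater than $m$, and $\dimt Y\leq m$. So $\alpha$ is the pullback of the fundamental class under a map $\Phi:Y\to S^{m-1}$. By approximation we may take $\Phi$ Lipschitz.

The coboundary of $\alpha|_\Sigma$ has a component in $H^m_c(V_1)$ that maps to a generator of $H^m(Z)$. Hence $\alpha|_\Sigma\neq0$. It follows that $\dimt\Sigma\geq m-1$ and that $\Phi(\Sigma)=S^{m-1}$. The inequality follows by comparing volumes.
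\end{proof}

Thus a closed set of dimension at most $n-3$ has connected complement. It also has empty interior, because small metric spheres separate $Z$.

\subsection{Patterns}
As in \cite{mj}, we allow $\LL$ to consist of the translates of the limit sets of finitely many infinite quasiconvex subgroups of infinite index. We assume that no member contains another; for a single subgroup this is automatic, by (P1) below. The {\it join} $J(L)$ is the union of the geodesics of $X$ with both ends in $L$. The joins are uniformly quasiconvex and form a locally finite family \cite{gmrs}. The following facts are standard (see also \cite{mj-rel}).

\smallskip
\noindent{\bf (P1)} For each $\kappa>0$, boundedly many members of diameter at least $\kappa r$ meet a ball $B(z,r)$, since their joins all pass near one point of $[o,z)$. So only finitely many members exceed a given positive diameter or contain a given point, and $\sum_L|L|^p<\infty$ for $p>q$.

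\smallskip
\noindent{\bf (P2)} Members are nowhere dense, and every nonempty open set contains one. So an element of $PP$ is determined by the permutation it induces.

\smallskip
\noindent{\bf (P3)} There is $h$ such that the $R$-neighborhoods of any $h+1$ distinct joins meet in a set of diameter bounded in terms of $R$. Indeed, a long segment with both ends in that set has its midpoint uniformly close to all these joins.

\smallskip
\noindent{\bf (P4)} The distances $\dist(J(L_i),J(L_i'))$ are bounded if and only if the ratios $\dist(L_i,L_i')/\min(|L_i|,|L_i'|)$ are bounded. If they are unbounded, then along a subsequence there are $g_i\in G$ such that $g_iL_i$ and $g_iL_i'$ converge to two distinct points. To find $g_i$, move the midpoint of a shortest path between the joins close to $o$.

\begin{lemma}\label{thin}
If $L\neq L'$ are members, then $L\cap L'$ is nowhere dense in $L$.
\end{lemma}

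\begin{proof}
Otherwise $L'$ contains a neighborhood in $L$ of the attracting point of some element $g$ of infinite order stabilizing $L$. The sets $g^{-k}L'$, $k\geq0$, have diameter bounded below. By (P1) a power of $g$ preserves $L'$, and hence $L\subset L'$.
\end{proof}

\begin{defn}\label{linked}
Members $L,L'$ are {\bf split} if there are homeomorphisms $f_i$ of $Z$ such that $f_iL$ and $f_iL'$ converge to two distinct points. Otherwise they are {\bf linked}. The {\bf linking graph} has vertex set $\LL$ and an edge for each linked pair of distinct members.
\end{defn}

Split members are disjoint, and by (B4) each of them lies in a single component of the complement of the other.

\subsection{The Residual Set}
Put $r_0=1/(20\lambda)$, and call $L$ {\it small} if $|L|<r_0$. By (B4), the complement of a small member has exactly one component $O_L$ of diameter greater than $1/10$, the {\it outer} component. Let $D_L$ be the union of the other components, and put $\widehat L=L\cup D_L$. Then
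\begin{equation}\label{hat}
|\widehat L|\leq2\lambda|L|.
\end{equation}
If $L$ is not small, put $D_L=\emptyset$. Each $f\in PP$ satisfies $fD_L=D_{fL}$ for all but finitely many $L$.

\begin{defn}\label{residual}
The {\bf residual set} $\Lambda$ is the set of points of $Z$ that lie in $D_L$ for only finitely many $L\in\LL$.
\end{defn}

This set does not depend on the visual metric.

\begin{lemma}
The pattern is filling if and only if $\Lambda=\emptyset$.
\end{lemma}

\begin{proof}
If $\Lambda=\emptyset$, the pattern is filling by \eqref{hat} and (P1). Conversely, assume it is filling and let $z\in Z$. Let $g_i$ expand $B(z,2^{-i})$, with pole $\eta$, and assume $g_iz\to a\neq\eta$. Choose $L$ separating $a$ from $\eta$, and let $D$ be the component of $Z\setminus L$ containing $a$. Then $g_i^{-1}(D\cup L)$ converges to $z$, so $z\in g_i^{-1}D\subset D_{g_i^{-1}L}$ for large $i$.
\end{proof}

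Whenever $\Lambda\neq Z$, some members separate $Z$. They form a $PP$-invariant pattern with the same residual set. So in proving statements whose hypothesis concerns $\Lambda$, {\it we may and do assume that every member separates $Z$.}

Call a finite set $F\subset\LL$ {\it admissible} if it contains all members that are not small. For such $F$ put
\[
\Lambda_F=Z\setminus\bigcup_{L\notin F}D_L,
\]
which is a compact subset of $\Lambda$. Let $\MM_F$ be the set of $L\notin F$ such that $D_L$ is maximal under inclusion among the sets $D_{L'}$ with $L'\notin F$. By \eqref{hat} and (P1), a nonempty open set lies in only finitely many $D_{L'}$. Hence the sets $D_L$ with $L\in\MM_F$ cover $Z\setminus\Lambda_F$.

\subsection{From Uniformity to Finite Index}

\begin{theorem}[\cite{mj}, \cite{hs}]\label{finite}
Assume {\rm (HS)}. Then $G$ has finite index in every uniform subgroup $Q\subset PP$ that contains it.
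\end{theorem}

\begin{proof}
If $\dimh Z<\dimt Z+2$, this is Mj's theorem (I). Suppose $Z$ is a manifold. By the Arzel\`a-Ascoli theorem, the closure $\overline Q$ in the uniform topology is locally compact and second countable, and $G$ is cocompact in it. By (P1), $\overline Q\subset PP$ and the stabilizer of each member is open. So $\over Q$ is totally disconnected, by (P2). The theorem of \cite{hs} states that a second countable locally compact group acting faithfully and continuously on a connected manifold is a Lie group. Hence $\overline Q$ is discrete, and the index is finite.
\end{proof}

\section{Criteria for Uniformity}

In this section $Q$ is any group of permutations of $\LL$ that contains $G$. A pair of members $L,L'$ is {\it bound} (for $Q$) if
\[
\sup_{f\in Q}\dist(J(fL),J(fL'))<\infty .
\]
By (P4), linked pairs are bound for $PP$.

\subsection{Bound Pairs}
The next proposition is essentially the relative rigidity theorem of \cite{mj-rel}. We prove it because we need uniform constants.

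\begin{prop}\label{bound}
If all pairs are bound, then the elements of $Q$ are induced by quasi-isometries of $X$ with common constants. In particular, if $Q\subset PP$ then $Q$ is uniform.
\end{prop}

\begin{proof}
For each $R$ there are finitely many $G$-orbits of pairs of joins at distance at most $R$. So the images of all such pairs under $Q$ are at bounded distance. The number of joins meeting a ball $B(x,R)$ of $X$ is bounded as well. By the coarse Helly property of quasiconvex sets \cite{nr}, their images under $f\in Q$ all pass near one point $y_R$, with a bound depending only on $R$.

Fix $R_0$ such that every $R_0$-ball meets at least $h+1$ joins, and put $\phi_f(x)=y_{R_0}$. By (P3), $\dist(y_R,y_{R_0})$ is bounded in terms of $R\geq R_0$. So there is a function $\omega$, independent of $f$, such that
\begin{equation}\label{omega}
\dist(x,J(L))\leq R\ \Longrightarrow\ \dist(\phi_f(x),J(fL))\leq\omega(R).
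\end{equation}
If $\dist(x,x')\leq1$, then $\phi_f(x)$ and $\phi_f(x')$ lie near the same $h+1$ joins, so they are uniformly close by (P3). The same applies to $x$ and $\phi_{f^{-1}}\phi_f(x)$. Hence $\phi_f$ is a quasi-isometry with constants independent of $f$. By \eqref{omega} for $f$ and $f^{-1}$, its boundary value takes each $L$ onto $fL$. The last assertion follows from (P2).
\end{proof}

\subsection{Graphs without Finite Cuts}
A graph {\it has no finite cut} if it remains connected after any finite set of vertices is deleted.

\begin{prop}\label{graph}
Suppose that some graph with vertex set $\LL$ has no finite cut, and that its edges are bound pairs. Then all pairs are bound.
\end{prop}

\begin{proof}
Let $L,L'$ be distinct and not adjacent. Choose, one after another, $h+1$ paths from $L$ to $L'$ with disjoint sets of interior vertices. Fix $f\in Q$, and choose $x\in J(fL)$ and $x'\in J(fL')$ that realize the distance between these joins to within $1$.

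The image under $f$ of each path gives a broken geodesic from $x$ to $x'$. Each of its pieces either has bounded length or has both ends in one join, and the number of pieces does not depend on $f$. By hyperbolicity and quasiconvexity there is $R$, independent of $f$, such that every point of $[x,x']$ lies within $R$ of the join of some vertex of each image path.

For a point at distance more than $R+1$ from both ends, these vertices are interior ones. So the point lies within $R$ of $h+1$ distinct joins, one from each image path. There are boundedly many choices of these joins, and by (P3) each choice accounts for a set of bounded diameter. Hence $\dist(x,x')$ is bounded independently of $f$.
\end{proof}

\section{Topological Pattern Rigidity}

\subsection{Codimension One}

\begin{lemma}\label{codimone}
If $\dimt\Lambda\leq n-3$, then the linking graph $\Gamma$ has no finite cut.
\end{lemma}

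\begin{proof}
Let $F$ be admissible. We first show that distinct $L,L'\in\MM_F$ with $D_L\cap D_{L'}\neq\emptyset$ are linked. Suppose they are split. Then $L$ lies in $D_{L'}$ or in $O_{L'}$.

If $L\subset D_{L'}$, then the connected set $O_{L'}$ misses $L$, and so it lies in $O_L$. A boundary point of $O_{L'}$ then belongs to $L'\cap O_L$, so $L'\subset O_L$. Therefore $\widehat L\subset D_{L'}$, contradicting the maximality of $D_L$. Hence $L\subset O_{L'}$, and likewise $L'\subset O_L$. Now take components $D$ of $D_L$ and $D'$ of $D_{L'}$ that meet. As $D$ misses $L'$ and $D'$ misses $L$, we have $D=D'$. Its nonempty boundary lies in $L\cap L'=\emptyset$, which is absurd.

By Lemma \ref{content}, $Z\setminus\Lambda_F$ is connected and dense. It is the union of the nonempty open sets $D_L$, $L\in\MM_F$. So $\MM_F$ spans a connected subgraph of $\Gamma$, with at least two vertices. If $F'=F\cup\{L\}$, then $\MM_F\setminus\{L\}\subset\MM_{F'}$, so these two subgraphs meet. By induction, all the sets $\MM_{F'}$ with $F'\supset F$ lie in one component of $\Gamma\setminus F$. Every $L\notin F$ belongs to one of them: take $F'=F\cup\{L':D_{L'}\supsetneq D_L\}$. Thus $\Gamma\setminus F$ is connected for admissible $F$.

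Finally let $F$ be any finite set, and let $L,L'\notin F$. Since $L\cup L'\neq Z$, there is $g\in G$ such that $gL$ and $gL'$ are small. Enlarge $gF$ to an admissible set containing neither of them, and apply the case just proved.
\end{proof}

\subsection{Higher Codimension}

\begin{lemma}\label{chamber}
Let $\Gamma$ be a connected $G$-invariant graph on $\LL$. Let $F\subset\LL$ be finite, and let $U$ be a component of $Z\setminus\bigcup F$. Then all members that meet $U$ lie in one component of $\Gamma\setminus F$. If all members have dimension at most $n-3$, then $\Gamma$ has no finite cut.
\end{lemma}

\begin{proof}
Let $L,L'$ meet $U$, and join them by an arc $\alpha\subset U$. Fix a finite symmetric generating set $S$ of $G$. Choose a finite connected subgraph $\Gamma_0$ containing $L$, $L'$ and all $sL$ with $s\in S$. For $x\in G$, the graphs $x\Gamma_0$ and $xs\Gamma_0$ share the vertex $xsL$.

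The set $E$ of those $x$ for which $x\Gamma_0$ meets $F$ is a finite union of cosets of stabilizers of members of $F$. It accumulates only on $\bigcup F$. Take a fine chain of points along $\alpha$, and approximate them by elements of $G$, choosing the first in the stabilizer of $L$ and the last in the stabilizer of $L'$. Joining consecutive elements by geodesics gives a path in the Cayley graph that lies in any prescribed neighborhood of $\alpha$ in the compactification. So we can make this path avoid $E$. The union of the graphs $x\Gamma_0$ along it is connected, avoids $F$, and contains $L$ and $L'$.

If the members have dimension at most $n-3$, then $Z\setminus\bigcup F$ is connected by Lemma \ref{content}. By Lemma \ref{thin}, it meets every member outside $F$.
\end{proof}

\begin{theorem}[Topological Pattern Rigidity]\label{toprig}
Suppose that either\\
a) $\dimt\Lambda\leq n-3$, or\\
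b) the members of $\LL$ have dimension at most $n-3$ and the linking graph is connected.\\
Then $PP$ is uniform. If {\rm (HS)} holds, $G$ has finite index in $PP$.
\end{theorem}

\begin{proof}
By Lemma \ref{codimone} or Lemma \ref{chamber}, the linking graph has no finite cut. Its edges are bound for $PP$. Now apply Propositions \ref{graph} and \ref{bound} and Theorem \ref{finite}.
\end{proof}

\section{Non-filling Codimension One Subgroups}

In this section we assume $\dimh\Lambda<m$, and we fix numbers $s',s$ with $\dimh\Lambda<s'<s<m$.

\subsection{Counting Members of Bounded Depth}
The {\it depth} of a set $A\subset Z$ is the number of members $L$ with $A\subset D_L$.

\begin{lemma}\label{count}
For each $N$ there is $C$ such that, for $0<r\leq1$, every $r$-separated set of centers of $r$-balls of depth at most $N$ has at most $Cr^{-s}$ points.
\end{lemma}

\begin{proof}
Otherwise there are such sets $E_i$, for radii $r_i\to0$, with $\#E_i\geq r_i^{-s}$. Let $\mu_i$ be the uniform probability measure on $E_i$. Among the balls $B(z,t)$ with $r_i\leq t\leq1$, choose $B_i=B(z_i,t_i)$ maximizing $\mu_i(B(z,t))/t^{s'}$ to within a factor $2$. The supremum is bounded below, as one sees by taking $t=1$. Using Ahlfors regularity we get
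\[
c\,r_i^{s'}\leq c\,t_i^{s'}\leq\mu_i(B_i)\leq C(t_i/r_i)^q\,r_i^s .
\]
Hence $r_i/t_i\to0$.

Let $g_i$ expand $B_i$, and let $\nu_i$ be the image of $\mu_i|_{B_i}/\mu_i(B_i)$ under $g_i$. By (B2) and the choice of $B_i$, we have $\nu_i(B(x,t))\leq Ct^{s'}$ whenever $t\geq r_i/t_i$. A weak limit $\nu$ satisfies this for all $t>0$. So its support has Hausdorff dimension at least $s'$, and contains a point $x\notin\Lambda$. Along a subsequence, choose $x_i\in E_i\cap B_i$ with $g_ix_i\to x$. Then the sets $g_iB(x_i,r_i)$ converge to $x$.

By (B2), $d(x_i,b)\leq C\,d(g_ix_i,g_ib)$ for all $b\in Z$. So there is $\kappa>0$ with $|g_i^{-1}B(x,\kappa)|<r_0$ for large $i$. Since $x\notin\Lambda$, we can choose $N+1$ members $L$ with $x\in D_L$ and $\widehat L\subset B(x,\kappa)$. For large $i$, each of them satisfies
\[
B(x_i,r_i)\subset g_i^{-1}D_L\subset D_{g_i^{-1}L}.
\]
Thus $B(x_i,r_i)$ has depth greater than $N$, a contradiction.
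\end{proof}

\begin{cor}\label{sums}
a) For admissible $F$, an $r$-separated subset of $\Lambda_F$ has $O(r^{-s})$ points.\\
b) For each $N$, the sum of $|L|^m$ over the small members $L$ such that $\widehat L$ has depth at most $N$ is finite.\\
c) For admissible $F$, the sum $\sum_{L\in\MM_F}|L|^m$ is finite.
\end{cor}

\begin{proof}
A ball centered on $\Lambda_F$ has depth at most $\#F$, which gives (a). In (b), if $t/2\leq|L|<t$, then a ball of radius $2\lambda t$ centered on $L$ contains $\widehat L$, so it has depth at most $N$. By Lemma \ref{count} and (P1), there are $O(t^{-s})$ such members. Summing over dyadic $t$ proves (b). For $L\in\MM_F$, maximality shows that $\widehat L$ has depth at most $\#F$. So (c) follows from (b).
\end{proof}

\subsection{Pattern Rigidity}

\begin{theorem}\label{qirig}
If $\dimh\Lambda<n-1$ for some visual metric, then $PPQI$ is uniform. If {\rm (HS)} holds, $G$ has finite index in $PPQI$.
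\end{theorem}

\begin{proof}
By Proposition \ref{bound} and Theorem \ref{finite}, it suffices to show that all pairs are bound for $PPQI$. Suppose that $L_1,L_2$ is not bound. By (P4), there are $f_i\in PPQI$ such that $f_iL_1$ and $f_iL_2$ converge to distinct points $z$ and $z'$.

Let $U_1$ be the union of the components of $Z\setminus L_1$ other than the one containing $L_2$, and define $U_2$ symmetrically. These sets are nonempty, and $f_iU_k=D_{f_iL_k}$ for large $i$. Put $\tau_j=2^{-j-1}d(z,z')$. For every integer $T\geq1$ there is therefore $f\in PPQI$ with
\begin{equation}\label{apart}
fU_1\subset B(z,\tau_T),\qquad fU_2\subset\{d(\cdot,z)>\tau_0\}.
\end{equation}
We show that \eqref{apart} bounds $T$.

Let $c$ be given by Lemma \ref{content} for $U_1,U_2$. By (P1), there is $N_0$ such that, for each $j$, at most $N_0$ members of diameter at least $r_0\tau_j$ meet $B(z,\lambda\tau_j)$. Choose $0<\delta<r_0$ with
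\[
N_0(2\lambda\delta)^{m-1}\leq c/2,\qquad 2\lambda\delta<\min(|U_1|,|U_2|),
\]
and let $F=\{L:|L|\geq\delta\}$. For $L\notin F$, the outer component $O_L$ meets both $U_1$ and $U_2$. None of these choices depends on $f$ or $T$, and neither do the numbered constants below.

Fix $f$ as in \eqref{apart}. For $0\leq j<T$ put
\[
\MM^j=\{L\in\MM_F:\ \tau_j/4<d(y,z)<2\tau_j\ \text{ for all }y\in fL\}.
\]

\smallskip
\noindent{\bf Step 1:} {\it $\sum_{L\in\MM^j}(|fL|/\tau_j)\,|L|^{m-1}\geq c_1>0$.}

For $\tau_j/2\leq\tau\leq\tau_j$, the set $\Sigma_\tau=f^{-1}\{d(\cdot,z)=\tau\}$ separates $U_1$ from $U_2$. Cover $Z$ by the sets $D_L$ with $L\in\MM_F$, together with the $r$-balls $B$ centered at the points of a maximal $r$-separated subset of $\Lambda_F$.

Suppose $L\in\MM_F$ and $fD_L$ contains a point $y$ with $d(y,z)=\tau$. Then $fL$ separates $y$ from a point of $fU_1$, so it meets $B(z,\lambda\tau_j)$ by (B4). Thus at most $N_0$ such members have $|fL|\geq r_0\tau_j$. Together they contribute at most $c/2$ to $\sum|D_L|^{m-1}$. For each of the others, $|\widehat{fL}|\leq\tau_j/10$, whereas $|fO_L|\geq\tau_0/2$ by \eqref{apart}. So $fO_L$ is the outer component of $Z\setminus fL$, and $y\in fD_L=D_{fL}$. It follows that $L\in\MM^j$ and $|fD_L|\leq2\lambda|fL|$.

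A set $E$ meets $\Sigma_\tau$ only for $\tau$ in an interval of length $|fE|$. Applying Lemma \ref{content} to $\Sigma_\tau$ and integrating over $\tau$, we get
\begin{equation}\label{area}
\frac{c\,\tau_j}{4}\leq\sum_B|fB|\,(2r)^{m-1}+(2\lambda)^m\sum_{L\in\MM^j}|fL|\,|L|^{m-1}.
\end{equation}

It remains to show that the first sum tends to $0$ as $r\to0$, with $f$ fixed. Since $fD_L=D_{fL}$ for all but finitely many $L$, we have $f\Lambda_F\subset\Lambda_{F'}$ for some admissible $F'$. By (B1), the sets $fB$ contain disjoint balls of radius $c_f|fB|$ centered on $\Lambda_{F'}$. By Corollary \ref{sums}(a), $O(2^{ks})$ of them have $2^{-k-1}<|fB|\leq2^{-k}$. So $\sum_B|fB|^m$ is bounded independently of $r$. There are $O(r^{-s})$ balls $B$, so H\"older's inequality bounds the first sum in \eqref{area} by $O(r^{(m-s)(m-1)/m})$. This tends to $0$ because $m\geq2$.

This is the only place where quasisymmetry is used, and the constant $c_f$ disappears in the limit.

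\smallskip
\noindent{\bf Step 2:} {\it $\sum_{L\in\MM^j}(|fL|/\tau_j)^m\leq C_1$.}

Let $g$ expand $B(z,\tau_j)$, and put $\phi=gf$. By (B2), $|\phi L|\asymp|fL|/\tau_j$ for $L\in\MM^j$, and $\dist(\phi U_1,\phi U_2)\geq c_2>0$. Let $F^*$ be the set of members $L$ with $|\phi L|\geq\min(r_0,c_2/2\lambda)$. As $\phi$ permutes $\LL$, the cardinality $N_1$ of $F^*$ does not depend on $\phi$.

If $L\notin F\cup F^*$, then $|\phi O_L|\geq c_2>2\lambda|\phi L|$, so $\phi D_L=D_{\phi L}$. Now let $L\in\MM_F\setminus F^*$ and $L'\notin F\cup F^*$. An inclusion $\widehat{\phi L}\subset D_{\phi L'}$ would give $\widehat L\subset D_{L'}$, contradicting maximality. Hence $\widehat{\phi L}$ has depth at most $\#F+N_1$. Corollary \ref{sums}(b) now bounds $\sum_{L\in\MM_F}|\phi L|^m$ independently of $\phi$.

\smallskip
\noindent{\bf Step 3:} By Steps 1 and 2 and H\"older's inequality, $\sum_{L\in\MM^j}|L|^m\geq c_3>0$ for each $j<T$. A member lies in at most three of the sets $\MM^j$. Therefore
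\[
c_3T\leq3\sum_{L\in\MM_F}|L|^m .
\]
The right side is finite by Corollary \ref{sums}(c), and it does not depend on $T$. This is the required contradiction.
\end{proof}

\section{Arbitrary Patterns}

In this section the members need not separate $Z$. Recall that $q=\dimh Z$. A continuous function $u$ on an open set $U\subset Z$ has {\it locally finite energy} if, for each compact $K\subset U$, the sums
\[
\sum_{x\in E}\osc(u,B(x,r))^q
\]
are bounded over all sufficiently small $r$ and all $r$-separated sets $E\subset K$. On the round sphere $S^m$, such functions belong to $W^{1,m}_{loc}$.

\subsection{Dominating Measures}
Put $M=q(q+1)+1$. For a ball $B=B(z,r)$ with $r\leq1$, let
\[
\varphi_B(y)=(1+d(y,z)/r)^{-M}.
\]
Let $q<p\leq q+1$. A finite measure $\mu$ {\it $p$-dominates} a homeomorphism $f$ if $|fB|^p\leq\int\varphi_B\,d\mu$ for all such balls. Let $W_p(f)$ be the infimum of the masses of these measures. It is finite for $f\in PPQI$: by (B1), a multiple of the pullback of Hausdorff $q$-measure under $f$ will do.

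\begin{lemma}\label{CL}
If $\mu$ $p$-dominates $f$, then for $B=B(z,R)$ and every integer $k\geq1$,
\[
\min\big(|fB(z,2^{-k}R)|,\ |f(Z\setminus B)|\big)^p\leq Ck^{-1/M}\int\varphi_B\,d\mu,
\]
where $C$ depends only on $(Z,d)$.
\end{lemma}

\begin{proof}
Call the minimum $\sigma$. Fix $0<\kappa\leq1$ and $1\leq j\leq k$, and put $r=2^{-j}R$. The sphere $S=\{d(\cdot,z)=r\}$ separates $B(z,2^{-k}R)$ from $Z\setminus B$. So $\sigma\leq2\lambda|fS|$, by (B4) applied to $fS$.

Any two points of $S$ are joined by an arc in the annulus $\{r/\lambda<d(\cdot,z)<\lambda r\}$. This annulus is covered by $C\kappa^{-q}$ balls of radius $\kappa r$ centered in it. Hence one of these balls, $B'$, satisfies $\sigma\leq C\kappa^{-q}|fB'|$. Let $A_j=\{r/2\lambda<d(\cdot,z)<2\lambda r\}$. Then $\varphi_{B'}\leq1_{A_j}+C\kappa^M\varphi_B$. Since $qp\leq M-1$, we obtain
\[
\sigma^p\leq C\kappa^{1-M}\mu(A_j)+C\kappa\int\varphi_B\,d\mu .
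\]
Now $\sum_j1_{A_j}\leq C\varphi_B$. Average over $j$ and take $\kappa=k^{-1/M}$.
\end{proof}

\subsection{The Alternative}

\begin{theorem}\label{dichotomy}
Fix any visual metric. If $PPQI$ is not uniform, there are $\eta\in Z$ and a nonconstant continuous function $u:Z\setminus\{\eta\}\to\R$ of locally finite energy that is constant on every member missing $\eta$, and takes equal values on any two such members that are linked.
\end{theorem}

\begin{proof}
By Proposition \ref{bound}, there are members $L_1,L_2$ and maps $f_i\in PPQI$ such that the distance between the joins of $f_i^{-1}L_1$ and $f_i^{-1}L_2$ tends to infinity. The group $G$ acts cocompactly on distinct triples. So after precomposing with elements of $G$, we may assume that the $f_i$-preimages of three fixed points stay uniformly apart.

By (P4), one of the sets $f_i^{-1}L_1$, $f_i^{-1}L_2$ lies in a ball $B(z,2^{-k_i}R)$ and the other lies outside $B(z,R)$, where $k_i\to\infty$. Lemma \ref{CL} gives $W_p(f_i)\geq c\,k_i^{1/M}$ for all $p\in(q,q+1]$. By (P1), we can therefore let $p_i$ decrease to $q$ so slowly that
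\[
W_i=W_{p_i}(f_i)\quad\text{and}\quad S_i=\sum_L|L|^{p_i}\quad\text{satisfy}\quad W_i/S_i\to\infty .
\]

\smallskip
\noindent{\bf Choice of balls.} Let $\mu_i$ be a $p_i$-dominating measure for $f_i$ of mass at most $\frac54W_i$. Choose points $z_L\in L$, and put $\nu_i=\sum_L|f_iL|^{p_i}\delta_{z_L}$. Since $f_i$ permutes $\LL$, the mass of $\nu_i$ is exactly $S_i$. The measure $\frac12\mu_i+\frac{W_i}{4S_i}\nu_i$ has mass less than $W_i$, so it does not dominate $f_i$. Thus there is a ball $B_i=B(z_i,r_i)$ such that $\sigma_i=|f_iB_i|$ satisfies
\begin{equation}\label{select}
\sigma_i^{p_i}>\frac12\int\varphi_{B_i}\,d\mu_i+\frac{W_i}{4S_i}\int\varphi_{B_i}\,d\nu_i .
\end{equation}
As $\sigma_i\leq1$ and $W_i\to\infty$, this forces $r_i\to0$. Let $g_i$ expand $B_i$, with pole $\eta$, and define metrics
\[
\rho_i(a,b)=d(f_ig_i^{-1}a,\,f_ig_i^{-1}b)/\sigma_i .
\]

\smallskip
\noindent{\bf Convergence.} Let $K\subset Z\setminus\{\eta\}$ be compact. Below, $i$ is large and $C_K$ denotes various constants depending on $K$. We have $g_i^{-1}K\subset B(z_i,C_Kr_i)$ and $\varphi_{B(z_i,C_Kr_i)}\leq C_K'\varphi_{B_i}$. So $\rho_i$ is bounded on $K$, by domination and \eqref{select}.

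For $z\in g_i^{-1}K$ we have $\varphi_{B(z,r_i)}\leq C_K\varphi_{B_i}$. The three-point normalization gives $|f_i(Z\setminus B(z,r_i))|\geq c\geq c\sigma_i$. So for all $k$ beyond a threshold depending only on $K$, Lemma \ref{CL} and \eqref{select} yield
\[
|f_iB(z,2^{-k}r_i)|^{p_i}\leq C_Kk^{-1/M}\sigma_i^{p_i}.
\]
By (B2), the $\rho_i$ are therefore equicontinuous on $K$. A subsequence converges locally uniformly to a continuous pseudometric $\rho$ on $Z\setminus\{\eta\}$. The sets $g_iB_i$ stay in one compact set and have $\rho_i$-diameter $1$, so $\rho\neq0$.

\smallskip
\noindent{\bf Properties of the limit.} If a member $L$ lies in $K$, then $\varphi_{B_i}\geq1/C_K$ on $g_i^{-1}L$. By \eqref{select},
\[
|f_ig_i^{-1}L|^{p_i}\leq C_K\int\varphi_{B_i}\,d\nu_i\leq4C_K\,\sigma_i^{p_i}S_i/W_i .
\]
So $L$ has $\rho$-diameter $0$. If $L$ is linked to a member $L'$ missing $\eta$, then (P4) gives $\dist(f_ig_i^{-1}L,f_ig_i^{-1}L')=O(|f_ig_i^{-1}L|)$. Hence $\rho(L,L')=0$.

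Finally let $E\subset K$ be $r$-separated, with $r$ small. By (B2), each set $g_i^{-1}B(x,r)$ with $x\in E$ lies in a ball $B_x$ of radius $C_Krr_i$, and the centers of these balls are $(rr_i/C_K)$-separated. Since $M>q$, Ahlfors regularity gives $\sum_x\varphi_{B_x}\leq C_K\varphi_{B_i}$. By domination and \eqref{select}, the $p_i$-th powers of the $\rho_i$-diameters of the balls $B(x,r)$ have sum at most $C_K$. This bound passes to the limit, with exponent $q$. So $u=\rho(a,\cdot)$ has the required properties, for any $a\neq\eta$.
\end{proof}

\begin{cor}\label{dense}
Suppose that the members have dimension at most $n-3$, and that the members in one component of the linking graph have dense union. Then $PPQI$ is uniform. If {\rm (HS)} holds, $G$ has finite index in $PPQI$.
\end{cor}

\begin{proof}
Suppose $PPQI$ is not uniform, and take $\eta$ and $u$ from Theorem \ref{dichotomy}. Let $F$ be the finite set of members containing $\eta$, and let $\Gamma_0$ be the given component. If $\Gamma_0$ has infinitely many $G$-translates, one of them misses $F$. Otherwise its stabilizer has finite index in $G$, and Lemma \ref{chamber} for this stabilizer shows that $\Gamma_0\setminus F$ is connected. In both cases $u$ is constant on a dense set, a contradiction. The last assertion follows from Theorem \ref{finite}.
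\end{proof}

\section{Examples and Consequences}

\subsection{Totally Geodesic Submanifolds}
Let $M$ be a closed Riemannian $n$-manifold of curvature at most $-1$, with $n\geq3$, and let $G=\pi_1(M)$. Then $Z$ is a sphere, so (HS) holds. Let $N$ be a finite union of closed immersed totally geodesic $k$-dimensional submanifolds, $k<n$. Let $\LL$ consist of the ideal boundaries of their lifts to $\widetilde M$.

\begin{cor}\label{geodesic}
If $k\geq n/2$ and the preimage of $N$ in $\widetilde M$ is connected, then $G$ has finite index in $PP$.
\end{cor}

\begin{proof}
Suppose two lifts meet at $x$. The visual map from $x$ identifies their boundaries with great spheres. These either intersect, or $2k=n$ and they have linking number $\pm1$. In both cases they are linked, since split sets lie in disjoint topological balls. So the linking graph $\Gamma$ is connected. If $k\leq n-2$, apply Theorem \ref{toprig}(b).

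Let $k=n-1$, and let $F\subset\LL$ be finite. By Lemma \ref{chamber}, each component of $Z\setminus\bigcup F$ determines a component of $\Gamma\setminus F$. Let $z$ lie on exactly one member $L$ of $F$. Some lift crosses the lift bounded by $L$. Moving it by the stabilizer of $L$ gives members arbitrarily close to $z$ with points on both sides of $L$. So the two components of $Z\setminus\bigcup F$ adjacent to $z$ determine the same component of $\Gamma\setminus F$. By Lemma \ref{thin}, the points on two or more members of $F$ form a closed set of dimension at most $n-3$, and such a set does not separate $Z$. Hence $\Gamma$ has no finite cut, and we conclude as in Theorem \ref{toprig}.
\end{proof}

Now let $k=n-1$. The lifts of $N$ cut $\widetilde M$ into convex chambers. The stabilizer of each chamber acts cocompactly on its closure. The pattern is filling exactly when all these stabilizers are trivial.

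\begin{cor}\label{hypersurface}
a) If the chamber stabilizers have cohomological dimension at most $n-2$, then $G$ has finite index in $PP$.\\
b) If they have critical exponent less than $n-1$, then $G$ has finite index in $PPQI$.
\end{cor}

\begin{proof}
A ray from an interior point of a chamber crosses each lift at most once. If it crosses infinitely many, its endpoint lies in infinitely many of the sets $D_L$. Hence $\Lambda$ is contained in the countable union of the limit sets of the chamber stabilizers. The topological dimension of such a limit set is the cohomological dimension of the group minus one \cite{bestvina-mess}. Its Hausdorff dimension, in the visual metric with $\varepsilon=1$, is the critical exponent \cite{coornaert}. Apply Theorems \ref{toprig} and \ref{qirig}.
\end{proof}

\subsection{Examples}\label{examples}

\noindent{\bf Higher codimension}\\
Let $M$ be a closed arithmetic hyperbolic manifold of simplest type, and let $n/2\leq k<n$. The $k$-planes with cocompact stabilizer are dense among all $k$-planes. Fix one of them, $\Pi$. For each generator $s$ of $G$, choose another that meets both $\Pi$ and $s\Pi$ transversally. The orbits of these finitely many planes have connected union. So Corollary \ref{geodesic} gives topologically rigid patterns in every codimension up to $n/2$.

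\smallskip
\noindent{\bf Reflection groups}\\
Let $G$ be a torsion-free subgroup of finite index in the reflection group of a compact right-angled hyperbolic polyhedron of dimension $3$ or $4$. Take all mirrors except those in the orbits of two disjoint faces. The chambers are bounded or two-ended, and both kinds of orbit are finite in number. So $\Lambda$ is countable and nonempty. The pattern is not filling, but Theorem \ref{toprig}(a) applies.

\smallskip
\noindent{\bf Gromov-Thurston manifolds}\\
Let $M_0$ be a closed hyperbolic $n$-manifold with an embedded totally geodesic hypersurface $V_1$. Let $M\to M_0$ be a cyclic cover branched along a totally geodesic submanifold $V\subset V_1$ of codimension two, as in \cite{gt}. In the smooth metric of \cite{gt}, the preimage of $V_1$ is a union of totally geodesic hypersurfaces, and it is not filling. In the pulled-back cone metric, which is locally CAT($-1$), each chamber is convex and isometric to the universal cover of a component of $M_0\setminus V_1$. Its stabilizer therefore has critical exponent less than $n-1$ \cite{tukia}. So Theorem \ref{qirig} applies to the visual metric of the cone metric, with no assumption on pinching.

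\smallskip
\noindent{\bf Sharpness}\\
Let $M$ be the double of a compact hyperbolic $3$-manifold along its totally geodesic boundary $N$. The limit set $S$ of a chamber is a round Sierpi\'nski carpet, so $\dimt\Lambda=1=n-2$ and $\dimh\Lambda<2$. The pattern is the orbit of the peripheral circles of $S$ under the group generated by the reflections in them. Every homeomorphism of $S$ permutes these circles, and so extends by successive reflections to an element of $PP$. The extension is continuous because the disks bounded by members form a null family. By Whyburn's theorem \cite{whyburn}, $S$ has uncountably many homeomorphisms. Thus $n-3$ cannot be replaced by $n-2$ in Theorem \ref{toprig}(a), and $PPQI$ cannot be replaced by $PP$ in Theorem \ref{qirig}.

\subsection{The Remaining Case}\label{open}
We do not know whether $PPQI$ is uniform for every pattern in every hyperbolic PD group of dimension at least three. For instance, our results do not decide the case of an arbitrary closed geodesic in variable curvature. A counterexample would have to satisfy $\dimh\Lambda\geq n-1$ for every visual metric. It would also have to carry, for every visual metric, a function as in Theorem \ref{dichotomy}.

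\end{document}
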